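# Algebraic T-Count Optimization for Finite Field Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

Multiplication in GF($2^m$) is a standard test for T-count optimization, and it is where AlphaTensor-Quantum made its largest gains. The best circuits reported since then have also come from computer search. We construct smaller ones algebraically, by cancelling factors between decompositions of small multiplication tensors. The circuits use no ancillas or measurements, and they lower the best reported T-count for every $m$ from 6 to 16 and for $m=32,64$. For example, the count falls from 123 to 113 at $m=8$, and from 383 to 265 at $m=16$. We also prove that the values 29 and 39 found by AlphaTensor-Quantum for $m=3$ and $m=4$ are the exact Waring ranks. For large $m$, we place the rank between $8.1m$ and $32m+O(1)$.

## 1 Introduction

T gates are expensive to implement fault-tolerantly, so compilers try to use few of them. For circuits of CNOT and phase gates, the minimum T-count is the Waring rank of a binary *signature tensor* [2, 3]. Ruiz et al. [1] searched for short decompositions of this tensor with reinforcement learning. Their agent, AlphaTensor-Quantum, did particularly well on multiplication in GF($2^m$), a primitive in quantum attacks on binary elliptic curves.

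Later work lowered several of these counts with faster rewriting [4], flip graphs [5] and evolved search policies [6]. Less is known by proof. The rank is 17 for $m=2$ [1], and it is at least $6m+1$ in general [7]. A bilinear algorithm with $R$ products gives a circuit with $6R+1$ T gates [8], so the known bound $R\le(7+o(1))m$ [5, 10] gives about $42m$.

In this paper, we use the fact that the signature tensor of the multiplier is the trace of a $3\times3$ determinant. This helps in three ways. First, determinants over small algebras have short decompositions in closed form. Second, interpolation splits a large determinant into small ones, and each piece can be moved independently until its factors cancel against those of other pieces. Third, the geometry of the determinant constrains every decomposition, which gives lower bounds.

All arguments can be checked by hand. The only computed result that we rely on is the 29-factor decomposition for GF($2^3$) reported in [1].

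## 2 Determinant Blocks for T-count Optimization

**Signature tensor.** Let $K=\mathbb F_{2^m}$, and let $\mathrm{Tr}$ denote the trace to $\mathbb F_2$. The multiplier maps $|a,b,c\rangle$ to $|a,b,c+ab\rangle$. Hadamard gates and a linear change of basis on the last register turn it into the phase $(-1)^{\mathrm{Tr}(abc)}$. Its signature tensor is the form
$$\mathcal T(u,v,w)=\mathrm{Tr}\det(u,v,w),\qquad u,v,w\in K^3 .$$
Write $\ell^3=\ell\otimes\ell\otimes\ell$. A *decomposition* of a form is a list of $\mathbb F_2$-linear functionals whose cubes sum to it. Zero and repeated entries are allowed.

Let $W(m)$ be the least length of a decomposition of $\mathcal T$. Each nonzero entry costs one T gate, so $W(m)$ is the optimum of the "T-count without gadgets" in [1]. It does not depend on the basis of $K$.

**Gluing.** Call a decomposition *even* if its length is even. Appending a zero makes an odd decomposition even.

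All our forms are alternating, so setting two arguments equal gives $\sum\ell\otimes\ell=0$ and $\sum\ell=0$. Expanding $\sum(\ell+s)^3$ then shows that **every translate of an even decomposition decomposes the same form**. This has two consequences.

- An even decomposition of length $N$ needs only $N-1$ T gates, because one entry can be translated to zero.
- Even decompositions of lengths $N_1$ and $N_2$ can be translated to share an entry, which cancels. The sum of the two forms then has an even decomposition of length $N_1+N_2-2$.

The second is the subadditivity of Campbell and Howard [8]. We call it *gluing*.

**Blocks.** Let $A$ be a finite field $F$ of characteristic two, or the algebra $F[\varepsilon]$ with $\varepsilon^2=0$. Put $\tau=\mathrm{Tr}$ in the first case and $\tau(x+\varepsilon x')=\mathrm{Tr}\,x'$ in the second. A *block* is a form $\tau(\gamma\det)$ on $A^3$, where $\gamma$ is a unit.

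We say that $A$ has *cost* $\kappa$ if this form has an even decomposition of length $\kappa+2$. Rescaling one coordinate removes $\gamma$, and costs add under gluing. We use the following costs, which are justified in Sections 5.1 and 5.3.

| $A$ | $\mathbb F_2$ | $\mathbb F_2[\varepsilon]$ | $\mathbb F_4$ | $\mathbb F_4[\varepsilon]$ | $\mathbb F_8$ | $\mathbb F_{16}$ | $\mathbb F_{64}$ |
|---|---|---|---|---|---|---|---|
| $\kappa$ | 6 | 14 | 16 | 34 | 28 | 38 | 72 |

**Interpolation.** We use the classical evaluation method [9, 10] in residue form. Write $K=F[X]/(Q)$ with $\deg Q=k\ge2$, and represent $a,b,c$ by polynomials of degree less than $k$.

Choose an effective divisor $G$ of degree $2k-1$ on the projective line over $F$, avoiding $Q$ and with multiplicities at most two. Let $g$ be the monic polynomial defining its finite part. The poles of $abc\,dX/(Qg)$ are bounded by $Q+G$, so
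$$\operatorname{Res}_Q\frac{abc\,dX}{Qg}=\sum_{P\in G}\operatorname{Res}_P\frac{abc\,dX}{Qg}.\tag{1}$$

After taking traces to $\mathbb F_2$, the left side is $\mathrm{Tr}(\gamma abc)$ for some $\gamma\ne0$. The term at $P$ is $\tau(\gamma_Pabc)$, computed in the residue field $F_P$ if $P$ is simple and in $F_P[\varepsilon]$ if $P$ is double. At infinity, the reversed polynomials are used.

Now sum (1) over the six ways of drawing $a,b,c$ from the three arguments $u,v,w$. This writes $\mathcal T$, up to a change of basis, as a sum of blocks, one for each $P$.

## 3 Results

### 3.1 Benchmark Circuits

**Theorem 1.** *For each $m$ in Table 1, $W(m)$ is at most the value in bold.*

| $m$ | Ruiz et al. [1] | Best reported [1, 5, 6] | This work | $F$ | Blocks in (1) |
|---|---|---|---|---|---|
| 6 | 77 | 77 | **73** | $\mathbb F_4$ | $\mathbb F_4,\ \mathbb F_4[\varepsilon],\ \mathbb F_{16}$ |
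| 7 | 104 | 101 | **99** | $\mathbb F_2$ | $\mathcal B$ |
| 8 | 123 | 123 | **113** | $\mathbb F_{16}$ | $3\times\mathbb F_{16}$ |
| 9 | 161 | 139 | **137** | $\mathbb F_2$ | $\mathcal B,\ \mathbb F_{16}$ |
| 10 | 196 | 157 | **141** | $\mathbb F_4$ | $\mathcal C$ |
| 11 | – | 215 | **179** | $\mathbb F_2$ | $\mathcal B,\ 2\times\mathbb F_{16}$ |
| 12 | – | 243 | **189** | $\mathbb F_{16}$ | $5\times\mathbb F_{16}$ |
| 13 | – | 293 | **217** | $\mathbb F_2$ | $\mathcal B,\ 3\times\mathbb F_{16}$ |
| 14 | – | 319 | **227** | $\mathbb F_4$ | $\mathcal C,\ 2\times\mathbb F_{16}$ |
| 15 | – | 363 | **251** | $\mathbb F_8$ | $9\times\mathbb F_8$ |
| 16 | – | 383 | **265** | $\mathbb F_{16}$ | $7\times\mathbb F_{16}$ |
| 32 | – | 1177 | **569** | $\mathbb F_{16}$ | $15\times\mathbb F_{16}$ |
| 64 | – | 3729 | **1387** | $\mathbb F_4$ | $\mathcal C,\ 6\times\mathbb F_{16},\ 14\times\mathbb F_{64}$ |

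**Table 1.** T-count of GF($2^m$) multiplication without gadgets. Here $\mathcal B$ stands for $3\times\mathbb F_2[\varepsilon],\ \mathbb F_4[\varepsilon],\ \mathbb F_8$, and $\mathcal C$ stands for $4\times\mathbb F_4[\varepsilon],\ \mathbb F_4$.

For the larger fields, the bound $6R+1$ already improves on the reported search results, but by less. At $m=16$, for instance, $R=60$ [5] gives 361.

### 3.2 Exact Values

**Theorem 2.** $W(3)=29$ *and* $W(4)=39$.

AlphaTensor-Quantum therefore found optimal decompositions for $m\le4$, while Theorem 1 shows that its decompositions for $6\le m\le10$ are not optimal.

Two smaller values appear in the literature for $m=3$: the value 23, listed in [5] and attributed there to [4], and the value 27 in [6]. By Theorem 2, neither can be the length of a decomposition of the GF($2^3$) signature tensor. We have not inspected the circuits behind them.

### 3.3 Large Fields

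**Theorem 3.** *For all sufficiently large $m$,*
$$8.1\,m\le W(m)\le32m+O(1).$$
*For infinitely many $m$, $W(m)\le28m+O(1)$.*

## 4 Discussion

Earlier pipelines reduce a multiplier to binary Toffoli gates and then optimize the T gates [4–6]. Our gains come from stopping the reduction sooner. An $\mathbb F_{16}$ block costs 38, whereas its nine Toffoli gates would cost 54. Keeping the blocks intact also keeps their symmetries, which supply further cancellations.

The results concern the gadget-free model of [1] and ignore Clifford cost. We do not improve Toffoli counts, and circuits with measurement [16] can use fewer T gates. We also do not improve the case $m=5$, where [1] reports 59 and [6] reports 49. This is now the smallest open case.

## 5 Methods

### 5.1 The Small Blocks

Identify $p\in A^3$ with the functional $u\mapsto\tau(p\cdot u)$, and write $e_1,e_2,e_3$ for the standard basis. The group $\mathrm{SL}_3(A)$ maps decompositions of $\tau\circ\det$ to decompositions. When $A$ is a field, so does squaring all coordinates. Let $\omega$ generate $\mathbb F_4^*$.

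**Binary blocks.** The eight elements of the span of $x,y,z$ decompose $x\wedge y\wedge z$, so $\mathbb F_2$ has cost 6. Over $F[\varepsilon]$, the coefficient of $\varepsilon$ in the determinant is
$$x'\wedge y\wedge z+x\wedge y'\wedge z+x\wedge y\wedge z'.\tag{2}$$
For $F=\mathbb F_2$, the three lists contain $x$, $y$ and $z$ twice each and zero three times. Sixteen entries remain, so the cost is 14. This value also appears in [7].

The cost 28 for $\mathbb F_8$ restates the bound $W(3)\le29$ from [1].

**Cubes over $\mathbb F_4$.** For an $\mathbb F_4$-linear functional $\ell$, expanding the traces gives
$$\mathrm{Tr}\circ\ell^3=\sum_{\mu\in\mathbb F_4^*}\big(\mathrm{Tr}(\mu\ell)\big)^3 .$$
One $\mathbb F_4$-cube thus gives three binary entries. This is the description of the CS gate over $\mathbb F_4$ used in [11].

Since $\sum_{\lambda\in\mathbb F_4^*}\lambda^j$ is 1 when $3\mid j$ and 0 otherwise,
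$$x\wedge y\wedge z=x^3+y^3+z^3+\sum_{\lambda\in\mathbb F_4^*}(x+\lambda y+\lambda^2z)^3 .\tag{3}$$
These six functionals are the columns of the hexacode, and they give cost 16 for $\mathbb F_4$.

Applying (3) to each term of (2) cancels $x^3,y^3,z^3$. Twelve cubes remain, including $x'^3,y'^3,z'^3$. Hence $\mathbb F_4[\varepsilon]$ has cost 34.

**Lemma 4.** *Let $p_1,p_2,p_3\in\mathbb F_{16}^3$ have determinant outside $\mathbb F_4$. Then $\mathrm{Tr}_{16/4}\det$ is a sum of thirteen $\mathbb F_4$-cubes, including the cubes of the three functionals $\mathrm{Tr}_{16/4}(p_j\cdot u)$. In particular, $\mathbb F_{16}$ has cost 38.*

*Proof.* Let $L=\mathbb F_{4^6}$, and put $\ell_\zeta(u)=\mathrm{Tr}_{L/\mathbb F_4}(\zeta u)$ for each $\zeta$ with $\zeta^{13}=1$. These functionals define a quadratic residue code of length 13. We have
$$\sum_\zeta\ell_\zeta(u)\ell_\zeta(v)\ell_\zeta(w)=\sum_{\substack{0\le i,j,k<6\\ 13\,\mid\,4^i+4^j+4^k}}u^{4^i}v^{4^j}w^{4^k}.$$

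The powers of 4 modulo 13 are $1,4,3,12,9,10$. Among them, $1+x+y\equiv0$ forces $\{x,y\}=\{3,9\}$. The surviving triples $(i,j,k)$ are therefore the permutations of $(0,2,4)$ and $(1,3,5)$.

The sum is thus $\Delta+\Delta^4$, where $\Delta$ is the Moore determinant with rows $(u^{16^i},v^{16^i},w^{16^i})$, $i=0,1,2$. This is a nonzero alternating $\mathbb F_{16}$-trilinear form with values in $\mathbb F_{16}$, so it equals $\det$ in a suitable basis of $L$.

The thirteen vectors span $\mathbb F_{16}^3$ over $\mathbb F_4$, because the form is nondegenerate. Some three of them therefore have determinant $\delta\notin\mathbb F_4$.

Multiplying a vector by an element of $\mathbb F_4^*$ preserves its cube. Squaring all coordinates gives another decomposition and squares $\delta$. Squaring is transitive on the four nontrivial classes of $\mathbb F_{16}^*/\mathbb F_4^*$, so every $\delta\notin\mathbb F_4$ occurs. Finally, $\mathrm{SL}_3$ is transitive on bases with a given determinant. ∎

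### 5.2 Gluing Along a Cycle

**Lemma 5.** *In each block, any nonzero functional is the difference of two entries of some decomposition of the stated cost.*

*Proof.* Over a field, $\mathrm{SL}_3$ is transitive on nonzero vectors. Over $F[\varepsilon]$ it has two such orbits: the multiples of $\varepsilon$, and the rest. Both orbits occur as differences among the entries $0,\ e_1,\ \varepsilon(e_1+e_2)$ for $\mathbb F_2[\varepsilon]$. Both occur among $e_1,\ \omega e_1,\ e_1+\varepsilon(e_2+e_3)$ for $\mathbb F_4[\varepsilon]$. ∎

**Lemma 6.** *If the blocks in (1) have costs $\kappa_P$, then $W(m)\le\sum_P\kappa_P-1$.*

*Proof.* Since $\deg G>k$, the functionals of the blocks are linearly dependent on $K^3$. Take a relation $d_1+\dots+d_r=0$, where the $d_i$ are nonzero functionals of distinct blocks.

By Lemma 5 and translation, we may assume that block $i$ contains both $d_1+\dots+d_{i-1}$ and $d_1+\dots+d_i$. These $2r$ entries cancel in pairs. Gluing on the remaining blocks gives an even decomposition of length $\sum\kappa_P$. ∎

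This proves every row of Table 1 except $m=6,7,9,10$. The row $m=64$ uses the cost of $\mathbb F_{64}$ derived next. The required places exist: $\mathbb F_2$ has three monic irreducible quartics, and $\mathbb F_4$ has six monic irreducible quadratics and twenty cubics.

### 5.3 The Cases $m=6$ and $m=10$

Here $F=\mathbb F_4$, residues are traced to $\mathbb F_4$, and $a=\sum a_iX^i$.

**The case $m=6$.** Take $Q=X^3+\omega$. Let $R=X^2+rX+s$ be irreducible with root $\theta$, so that $r\neq0$ and $\theta^4=\theta+r$. Take $g=XR$, with a double point at infinity.

The residue at infinity is
$$\tilde ab_2c_2+a_2\tilde bc_2+a_2b_2\tilde c,\qquad \tilde a=a_1+ra_2=\mathrm{Tr}_{16/4}\big(a(\theta)/r\big),$$
with $\tilde b,\tilde c$ defined likewise. Its block has the form (2), so it is a sum of twelve cubes including $\tilde a^3,\tilde b^3,\tilde c^3$.

The block at $R$ is $\mathrm{Tr}_{16/4}(\gamma\det)$ with $\gamma^{-1}=r\theta Q(\theta)$. After $\gamma$ is absorbed into the first coordinate, the vectors representing $\tilde a,\tilde b,\tilde c$ have determinant
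$$r^{-3}\gamma^{-1}=r^{-2}(\theta^4+\omega\theta)=r^{-2}(\omega^2\theta+r)\notin\mathbb F_4 .$$
By Lemma 4, this block is a sum of thirteen cubes including the same three.

The two blocks together need $12+13-6=19$ cubes. These give 57 entries, or 58 after appending zero. Gluing on the block at $0$ gives 74 entries. Hence $W(6)\le73$, and $\mathbb F_{64}$ has cost 72.

**The case $m=10$.** Take any irreducible quintic $Q$ and $g=(X^4+X)^2$, with a simple point at infinity. The residue at $\alpha\in\mathbb F_4$ is the derivative of $a\cdot b\cdot(c/Q)$ at $\alpha$. Its block has the form (2), so its twelve cubes include $a'(\alpha)^3$ and $b'(\alpha)^3$.

In characteristic two, $a'(\alpha)=a_1+\alpha^2a_3$, and
$$\sum_{\alpha\in\mathbb F_4}(a_1+\alpha^2a_3)^3=a_3^3 .$$
The same holds for $b$. The four finite blocks therefore need $48-6=42$ cubes, or 126 entries. Gluing on the block at infinity gives 142 entries, so $W(10)\le141$.

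### 5.4 The Cases $m=7$ and $m=9$

Here we close three cycles at once, one in each register.

**Attainable determinants.** Call a unit $\delta\in A$ *attainable* if some decomposition of $\tau\circ\det$, of the stated cost, has entries $p,\ p+p_1,\ p+p_2,\ p+p_3$ with $\det(p_1,p_2,p_3)=\delta$.

Suppose that $w_1w_2w_3/\gamma$ is attainable. By rescaling, $\mathrm{SL}_3$ and translation, the block $\tau(\gamma\det)$ then has a decomposition of that cost containing $0,\ \tau(w_1a),\ \tau(w_2b),\ \tau(w_3c)$.

- In $\mathbb F_4[\varepsilon]$, all of $\mathbb F_4^*$ is attainable, using the entries $e_1,\omega e_1,e_2,\mu e_3$.
- In $\mathbb F_{16}$, everything outside $\mathbb F_4$ is attainable, by Lemma 4.
- In $\mathbb F_8$, the differences of entries span $\mathbb F_8^3$ over $\mathbb F_2$, so some $\delta\notin\mathbb F_2$ is attainable. Its conjugates are attainable too.

**Three cycles.** Take $F=\mathbb F_2$, $G_1=(X^2+X+1)^2$ and $g=G_1G_2g_1g_2g_3$, with a double point at infinity. The remaining data are as follows.

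| $m$ | $Q$ | $G_2$ | $g_1,g_2,g_3$ | $f_1,f_2,f_3$ |
|---|---|---|---|---|
| 7 | $X^7+X+1$ | $X^3+X+1$ | $X^2,\ (X+1)^2,\ 1$ | $1,1,1$ or $X,X,1$ |
| 9 | $X^9+X^4+1$ | $X^4+X+1$ | $X^2,\ (X+1)^2,\ X^3+X+1$ | $1,1,X+1$ |

Call the blocks at $G_1$ and $G_2$ *hubs*, and call the block at $g_j$ *link $j$*. When $g_j=1$, the link is the block at infinity.

Multiply $f_j\,dX/(G_1G_2g_j)$ by the polynomial in the $j$th register and sum the residues. This gives a relation $d_j+d_j'+d_j''=0$ among functionals of the first hub, the second hub and link $j$. The hub functionals are nonzero, and they are independent because $\deg G_1G_2\le m$. Hence $d''_j\neq0$.

Identify the first hub with $\mathbb F_4[\varepsilon]$ by $h\mapsto h(\omega)+\varepsilon h'(\omega)$. The traced residue of $h\,dX/G_1$ is then $\tau(h)$. The traced residue of $h\,dX/G_2$ is $\mathrm{Tr}(h(\theta)/G_2'(\theta))$, where $\theta$ is a root of $G_2$. With $f=f_1f_2f_3$, the quantities $w_1w_2w_3/\gamma$ at the two hubs are therefore
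$$\delta_1=\frac{fQ}{G_2^2}\bmod G_1,\qquad \delta_2=\frac{fQ}{(G_1G_2')^2}(\theta).$$

In every listed case $(fQ)'(\omega)=0$, so $\delta_1\in\mathbb F_4^*$ is attainable.

For $m=7$, the two choices of $f$ give $\delta_2=\theta^4$ and $\delta_2=\theta^6$. These represent both conjugacy classes of $\mathbb F_8\setminus\mathbb F_2$, so one choice is attainable. For $m=9$, we get $\delta_2=\theta^4\theta^3/\theta^{40}=\theta^{12}\notin\mathbb F_4$, which is attainable.

We may thus let the first hub contain $0,d_1,d_2,d_3$ and the second contain $0,d'_1,d'_2,d'_3$. By Lemma 5, we may let link $j$ contain $d_j$ and $d'_j$. Fourteen entries cancel.

For $m=7$, this leaves $36+30+3\cdot16-14=100$ entries. For $m=9$, it leaves $36+40+16+16+30-14=124$, and gluing on the block at infinity gives 138. This completes the proof of Theorem 1. ∎

### 5.5 Proof of Theorem 3

**Curves.** Over $\mathbb F_{64}$, consider the Garcia–Stichtenoth tower
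$$x_{i+1}^8+x_{i+1}=x_i^8/(x_i^7+1).$$
Each step has degree 8. The $n$th field has genus less than $8^n$ and at least $7\cdot8^n$ rational places [12].

Replacing $x_n$ by $x_n^2+x_n$ or by $x_n^4+x_n^2+x_n$ gives subfields of index 2 and 4. All these fields are defined over $\mathbb F_2$. By the Hurwitz formula, every large power of two $M$ therefore admits a curve over $\mathbb F_2$ of genus $g\le M$ whose places of degree dividing 6 have total degree at least $7M$.

Take the least such $M$ with $6M\ge2m+17$. Choose a sum $G$ of distinct places of degree dividing 6 with
$$2m+g+17\le\deg G\le2m+g+22 .$$
A place $Q$ of degree $m$ exists once $2g+1\le2^{(m-1)/2}(\sqrt2-1)$ [14, Cor. 5.2.10], which holds for large $m$.

**Upper bound.** We follow the asymmetric form of the Chudnovsky method [9, 17]. Let $h$ be the class number and $A_n$ the number of effective divisors of degree $n$. For $g\ge2$, Niederreiter and Xing [13] prove
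$$2\sum_{n=0}^{g-2}2^{(g-1-n)/2}A_n+A_{g-1}\le\frac h{(\sqrt2-1)^2}.$$
In each degree at most $g-7$, fewer than half of the divisor classes are therefore effective.

We can thus choose a nonspecial divisor $R_1$ of degree $g+5$. We can then choose a nonspecial $R_2$ of the same degree with $L(2Q+R_1+R_2-G)=0$, since each of the two conditions excludes fewer than half of the classes.

Take $D_i\sim Q+R_i$ with support disjoint from $Q$ and $G$. Evaluation at $Q$ maps $L(D_i)$ onto $K$, so $a$ and $b$ have linear lifts $\hat a\in L(D_1)$ and $\hat b\in L(D_2)$. Evaluation on $G$ is injective on $L(D_1+D_2)$. It follows that
$$\mathrm{Tr}(abc)=\sum_{P\in G}\mathrm{Tr}\big(\hat a(P)\hat b(P)c_P\big)$$
for some $c_P$ linear in $c$.

Each of $\mathbb F_2,\mathbb F_4,\mathbb F_8,\mathbb F_{64}$ costs at most 12 times its degree. Gluing gives $W(m)\le12(2m+M)+O(1)$. We always have $M\le2m/3+O(1)$, and $M=m/3+3$ when $m=3\cdot2^j-9$. This gives both upper bounds.

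**Lower bound.** We adapt the coding argument of Brown and Dobkin [18]. Mazumder [7] has also announced that slice ranks sharpen the bound $6m+1$.

For $u\ne0$, the form $\mathcal T(u,\cdot,\cdot)$ has rank $2m$, so at least $2m$ entries of any decomposition are nonzero at $u$. The entries thus define a binary code of length $W(m)$, dimension $3m$ and distance at least $2m$.

Codes of relative distance $\delta$ have asymptotic rate at most $H_2\big(\tfrac12-\sqrt{\delta(1-\delta)}\big)$ [15]. At $\delta=2/8.1$ this is below $0.362$, whereas $3/8.1>0.370$. So $W(m)\ge8.1m$ for large $m$. ∎

### 5.6 Proof of Theorem 2

The upper bounds come from [1] and Lemma 4. If a lower bound fails, padding with zeros gives a decomposition of length $N=28$ for $m=3$, or $N=38$ for $m=4$. Regard its entries as vectors $p\in K^3$, and put $q=2^m$.

**Cells.** A nonzero $v\in K^3$ partitions the entries into cells $C_x=\{p:p\cdot v=x\}$, indexed by $x\in K$. Let $\Pi=\sum_x\binom{|C_x|}2$.

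Any two entries share a cell for at least $q+1$ of the $q^2+q+1$ lines $Kv$. By averaging, we can fix $v$ with
$$\Pi\ge47\quad(m=3),\qquad\Pi\ge44\quad(m=4).\tag{4}$$
We show that this is impossible.

Let $z_x=\sum_{p\in C_x}p$. The moments of order at most two vanish, and $\det(\lambda v,\mu v,\cdot)=0$. Hence $\sum_xf(x)|C_x|$ is even for every Boolean function $f$ of degree at most 3, and $\sum_xf(x)z_x=0$ for every $f$ of degree at most 2. Reed–Muller duality gives the following.

- For $m=3$, all cells have even size and $z_x$ is constant.
- For $m=4$, all cell sizes have the same parity and $x\mapsto z_x$ is $\mathbb F_2$-affine.

**Three inequalities.** Put $M_x(u,w)=\sum_{p\in C_x}\mathrm{Tr}(p\cdot u)\mathrm{Tr}(p\cdot w)$. For either affine hyperplane $H\subset K$ on which $\mathrm{Tr}(\lambda x)$ is constant, where $\lambda\neq0$,
$$\sum_{x\in H}M_x=B_\lambda:=\mathrm{Tr}\big(\lambda\det(v,\cdot,\cdot)\big).$$
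This form has rank $2m$.

Suppose that the cells are even. Write $|C_x|=2h_x+2$ for the $c$ nonempty cells and $h_x=0$ for the others, and let $n=\sum h_x$. Then
$$n+c=N/2,\qquad\Pi=c+3n+2\sum h_x^2 .$$

On the vectors $u$ with $\mathrm{Tr}(z_x\cdot u)=0$, the form $M_x$ is an inner product of even-weight words of length $|C_x|$. Its rank there is at most $2h_x$. Each linear restriction lowers the rank of $B_\lambda$ by at most two, so
$$h(H):=\sum_{x\in H}h_x\ \ge\ m-\dim_{\mathbb F_2}\operatorname{span}\{z_x:x\in H\}.\tag{5}$$

If $h(H)\ge d\ge1$ for all $H$, the nontrivial Fourier coefficients of $h$ have absolute value at most $n-2d$. Parseval's identity gives
$$q\sum h_x^2\le n^2+(q-1)(n-2d)^2.\tag{6}$$
The affine functions vanishing on a flat $Y$ of codimension $r$, evaluated with multiplicities $h_x$, form a code of dimension $r$ and distance at least $d$. The Griesmer bound gives
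$$n-h(Y)\ge\sum_{i<r}\lceil d/2^i\rceil .\tag{7}$$
This includes $Y=\varnothing$, with $r=m+1$.

**The case $m=3$.** If $z\ne0$, then $c=8$, $n=6$ and $d=2$, and (6) gives $\Pi\le42$.

If $z=0$, then $d=3$, and $n\ge7$ by (7). There are three possibilities.

- If $c=7$, then (6) again gives $\Pi\le42$.
- If $c=6$, the three planes through the two empty points force $n\ge9$, but $n=8$.
- If $c\le5$, take three empty points. The fourth point of their plane has $h_x\ge3$, so it holds at least 8 entries. Any two points of the opposite plane are coplanar with two of the empty points, so their weights sum to at least 3. That plane therefore holds at least 22 entries, and $N\ge30$.

Each case is a contradiction, so $W(3)=29$.

**The case $m=4$, odd cells.** Write $|C_x|=2h_x+1$, so that $\sum h_x=11$. Append $z_x$ to $C_x$ for every $x$. Since $z$ is affine on $\mathbb F_2^4$, the sixteen added cubes sum to zero, and we again have an even decomposition.

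Its cells have size $2h_x+2$ and sum zero. Thus (5) gives $d=4$, and (6) gives $\sum h_x^2\le16$. The original cells then have $\Pi=11+2\sum h_x^2\le43$, contradicting (4).

**The case $m=4$, even cells.** Now $n+c=19$. If $c=16$, then $\Pi\le16+9+18=43$.

Otherwise $z$ vanishes on a nonempty flat $Z$, say of codimension $e$. All cells outside $Z$ are nonempty. By (5) we may take $d=4-e$, and hyperplanes containing $Z$ have weight at least $5-e$.

- **$e=4$.** Here $c=15$ and $n=4$. Every hyperplane through the empty point has positive weight, so $h$ has at least three support points. Hence $\sum h_x^2\le6$ and $\Pi\le39$.
- **$e=3$.** Here $n\le5$, and the support of $h$ spans $K$ affinely. So $n=5$, all $h_x\le1$, and $\Pi=39$.
- **$e=2$.** Here $n\le7$, and $n\ge6$ by (7). If $n=6$, then (6) gives $\Pi\le43$. If $n=7$, the cells in $Z$ are empty, and the three hyperplanes containing $Z$ force $n\ge9$.
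- **$e=1$.** Here $h(Z)\ge4$. If $Z$ has $j$ nonempty cells, then $n=11-j$, and (7) gives $j\le3$. The weight outside these $j$ points is at most $7-j$, but (7) requires at least $8-j$.

Only $e=0$ remains, with $z=0$ and $d=4$. By (7), $n\ge9$. For $n=9,10,11$, inequality (6) bounds $\sum h_x^2$ by $6,10,16$. But $h_x^2\ge3h_x-2$ gives $\sum h_x^2\ge3n-2c=7,12,17$, respectively. So $n\ge12$, and the support of $h$ has five, six or seven points.

With five points, each is cut off from the others by a hyperplane, so $n\ge20$, which is too large.

With seven points, $n=12$, and (7) bounds the weight of every plane by 6. The weights must be $2,2,2,2,2,1,1$, and the points of weight 2 must form an affine basis. Since $d=4$, each barycentric coordinate equals 1 at both remaining points. Those two points then coincide, a contradiction.

With six points, $n\le13$, and the points satisfy exactly one affine relation. A relation on four points would give weight at least 4 to each of the other two points and to each pair among the four, so $n\ge16$. The relation therefore involves all six points, and every pair is cut off by a hyperplane. It follows that five points have $h_x=2$ and the sixth has $h_x\le3$.

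**The six-point configuration.** Since $z=0$, each $M_x$ is alternating, has rank at most $2h_x$, and descends to $E=K^3/Kv$. For any two of the six points, $M_x+M_y=B_\lambda$ for some $\lambda\ne0$. Hence there are an $\mathbb F_2$-linear map $\Lambda$ on $E$ and distinct $\mu_x\in K$ with
$$M_x(u,w)=B_1\big((\Lambda+\mu_x)u,w\big).$$

Call $x$ *light* if $M_x$ has rank at most 4, and put $E_x=\ker(\Lambda+\mu_x)$. At least five of the points are light. For distinct light points $x,y$, the kernels meet trivially, so $E=E_x\oplus E_y$. Therefore $\operatorname{im}(\Lambda+\mu_x)=(\mu_x+\mu_y)E_y$.

Fix two light points $y,y'$. Every other light point $x$ satisfies
$$E_y=r_xE_{y'},\qquad r_x=\frac{\mu_x+\mu_{y'}}{\mu_x+\mu_y}.$$
The scalars mapping $E_{y'}$ into itself form a subfield $F_0$, which is proper because $E_y\ne E_{y'}$. The $r_x$ are distinct and lie in one coset of $F_0^*$. So $F_0=\mathbb F_4$, and exactly five points are light.

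Now $E_y$ and $E_{y'}$ are $\mathbb F_4$-spaces on which $\Lambda$ acts by scalars, so $\Lambda$ is $\mathbb F_4$-linear. The sixth form is thus the trace of an $\mathbb F_4$-bilinear form $\widetilde M$. Since $\mathrm{Tr}(\mu^2\widetilde M(u,u))=0$ for all $\mu\in\mathbb F_4$, the form $\widetilde M$ is alternating.

The binary rank of the sixth form is therefore a multiple of 4. It is also at most 6, so the sixth point is light. This contradiction proves $W(4)=39$. ∎
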